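\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\numberwithin{equation}{section}

\title{Isolated Singularities of Higher Order Elliptic Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be any real elliptic operator of order $2m$ in $\R^n$ with H\"older continuous leading coefficients. We prove that the nonnegative classical solutions of
\[
-Lu\ge 0
\]
in a punctured neighborhood of the origin obey a pointwise a priori bound exactly when the fundamental solutions of the frozen principal parts of $L$ are bounded below near their poles. The solutions then grow no faster than the fundamental solution of $-\Delta$. For $L=\Delta^m$ this is a theorem of Ghergu, Moradifam, and Taliaferro. We also find the leading term of $u$ and the critical growth exponent for each principal symbol. This exponent equals $n-2$ for all symbols if and only if $m=1$ or $n\le 3$.
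\medskip

\noindent{\it Keywords:} Higher order elliptic inequality, isolated singularity, B\^ocher's theorem.

\noindent 2020 Mathematics Subject Classification Codes: 35A08, 35B09, 35B40, 35B45, 35J30, 35R45.
\end{abstract}

\section{Introduction}\label{sec1}

By B\^ocher's theorem, a nonnegative harmonic function in a punctured neighborhood of the origin in $\R^n$, $n\ge2$, is $O(\Gamma(|x|))$ as $x\to0$, where
\[
\Gamma(r)=\begin{cases} r^{2-n}&\text{if $n\ge3$}\\ \log(5/r)&\text{if $n=2$.}\end{cases}
\]
A nonnegative superharmonic function, in contrast, can outgrow any given function of $|x|$ along a sequence. Ghergu, Moradifam, and Taliaferro \cite{GMT} found that higher order inequalities can be more rigid: the nonnegative solutions of $-\Delta^mu\ge0$ obey a pointwise a priori bound exactly when $m$ is even or $n<2m$, and the best bound is then $\Gamma$. Their proof starts by averaging over spheres and removing one Laplacian at a time. Neither step is available for a general elliptic operator, even one with constant coefficients.

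In this paper we solve the same problem for the inequality
\begin{equation}\label{ineq}
-Lu\ge0,\qquad L=\sum_{|\alpha|\le 2m}a_\alpha(x)D^\alpha,
\end{equation}
where $m\ge1$, $n\ge2$, $D^\alpha=\partial^\alpha$, and the $a_\alpha$ are real measurable functions in $B_1(0)\subset\R^n$. We always assume that $L$ is elliptic,
\begin{equation}\label{ell}
P_y(\xi):=\sum_{|\alpha|=2m}a_\alpha(y)\xi^\alpha>0\quad\text{for}\quad |y|<1,\quad \xi\ne0,
\end{equation}
and that for some $\kappa\in(0,1)$
\begin{equation}\label{hyp}
a_\alpha\in C^{0,\kappa}(B_1(0))\quad\text{if }|\alpha|=2m,\qquad
|a_\alpha(x)|\le C|x|^{\kappa+|\alpha|-2m}\quad\text{if }|\alpha|<2m.
\end{equation}
In particular, all bounded lower order coefficients are allowed. Let $L_y=P_y(D)$ be the principal part of $L$ frozen at $y$, and let $\Phi_y$ be its standard fundamental solution, given by \eqref{john} below. We write $P=P_0$ and $\Phi=\Phi_0$.

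By a \emph{solution} of \eqref{ineq} we mean a $C^{2m}$ function which satisfies it almost everywhere in some punctured neighborhood of the origin. A \emph{pointwise a priori bound} is a continuous function $\psi\colon(0,1)\to(0,\infty)$ such that every nonnegative solution is $O(\psi(|x|))$ as $x\to0$. Our main result is the following.

\begin{thm}\label{thm1}
The nonnegative solutions of \eqref{ineq} have a pointwise a priori bound if and only if
\begin{equation}\label{cond}
\text{for each $y$ near $0$, the function $\Phi_y$ is bounded below in $B_1(0)-\{0\}$.}
\end{equation}
When \eqref{cond} holds, every nonnegative solution satisfies
\begin{equation}\label{bound}
u(x)=O(\Gamma(|x|))\quad\text{as}\quad x\to0.
\end{equation}
\end{thm}

If $n>2m$ then \eqref{cond} says that $\Phi_y\ge0$. The lower order terms play no role, even when $\Phi_y$ has zeros. In terms of $m$ and $n$ there are three cases.

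\begin{cor}\label{cor1}
\begin{enumerate}[\rm(i)]
\item If $n<2m$, or if $m$ is even and $n\le 2m+1$, then \eqref{bound} holds for every $L$.
\item If $m$ is odd and $n\ge2m$, then no $L$ has a pointwise a priori bound.
\item If $m$ is even and $n\ge 2m+2$, then \eqref{bound} holds when $\Phi>0$, and there is no pointwise a priori bound when $\Phi$ takes a negative value. Both possibilities occur for all such $m$ and $n$.
\end{enumerate}
\end{cor}

Thus the criterion of \cite{GMT} remains correct for the $m$-th power of a Laplace--Beltrami operator with lower order terms, and so for the Paneitz and GJMS operators. It is not correct for general $L$.

Estimate \eqref{bound} comes from a more precise result. If $n\ge3$, we call $v$ a \emph{profile} if $v\ge0$ in $\R^n-\{0\}$ and $v=Q(D)\Phi$ for some real form (homogeneous polynomial) $Q$ of degree $2m-2$. Such a $v$ is homogeneous of degree $2-n$. If $n=2$, a profile is a nonnegative constant.

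\begin{thm}\label{thm2}
Let $u$ be a nonnegative solution of \eqref{ineq}.
\begin{enumerate}[\rm(i)]
\item The function $|x|^{2m-2}Lu$ is integrable near the origin, and there is a profile $v$ such that
\begin{equation}\label{mean}
\frac{u(r\,\cdot\,)}{\Gamma(r)}\to v\quad\text{in }L^1_{\rm loc}(\R^n-\{0\})\quad\text{as}\quad r\to0^+.
\end{equation}
\item If \eqref{cond} holds then
\begin{equation}\label{limsup}
\limsup_{x\to0}\left[\frac{u(x)}{\Gamma(|x|)}-v\Big(\frac{x}{|x|}\Big)\right]=0.
\end{equation}
If $n<2m$, the upper limit is a limit.
\end{enumerate}
\end{thm}

Part (i) is a B\^ocher theorem which holds whether or not \eqref{cond} does. Part (ii) sharpens the bound of \cite{GMT} already for $L=\Delta^m$.

For general $L$ the function $\Gamma$ is not a solution, and it may fail to be the best bound. Let $G(P)$ be the set of $\gamma\in\R$ for which $-L_0v\ge0$ has a nonzero nonnegative distribution solution in $\R^n-\{0\}$ which is homogeneous of degree $-\gamma$. Clearly $0\in G(P)$. Put $\gamma(P)=\sup G(P)$.

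\begin{thm}\label{thm3}
\begin{enumerate}[\rm(i)]
\item We have $\gamma(P)\le n-2$, with equality if and only if there is a nonzero profile.
\item Suppose \eqref{cond} holds. Then every nonnegative solution of \eqref{ineq} satisfies
\begin{equation}\label{gammabound}
u(x)=O(|x|^{-\gamma(P)-\vp})\quad\text{as $x\to0$, for each $\vp>0$.}
\end{equation}
If moreover $L=L_0$, there is a $C^\infty$ nonnegative solution which is not $o(|x|^{-\gamma(P)})$.
\item For every strictly positive profile $v$ there is a $C^\infty$ positive solution of \eqref{ineq} with $u(x)/\Gamma(|x|)-v(x/|x|)\to0$ as $x\to0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm4}
If $n\le3$, or if $P$ has a real quadratic factor, then there is a strictly positive profile, and so \eqref{bound} cannot be improved. On the other hand, for all $m\ge2$ and $n\ge4$ there is a positive form $P$ of degree $2m$ in $\R^n$ with $\gamma(P)<n-2$.
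\end{thm}

For example, in $\R^4$ and $\R^5$ there are fourth order operators with constant coefficients for which \eqref{bound} can be improved by a power of $|x|$. When $\gamma(P)<n-2$, we do not know whether $\vp$ can be removed from \eqref{gammabound}.

Neither half of \eqref{hyp} can be relaxed to $\kappa=0$. Let $u=\Gamma(|x|)\log(5/|x|)$ and $\partial_r^{2m}=\sum_{|\alpha|=2m}\frac{(2m)!}{\alpha!}(x/|x|)^\alpha D^\alpha$. Then $b:=\Delta^mu/\partial_r^{2m}u$ is $O(1/\log(5/|x|))$. So $\Delta^m-b\,\partial_r^{2m}$ has continuous coefficients near the origin, reduces to $\Delta^m$ at the origin, and annihilates $u$. Examples of this kind for $m=1$ are due to Gilbarg and Serrin \cite{GS}. For the lower order terms, note that $|x|^{1-n}$ solves $\Delta^mu=c|x|^{-2m}u$ for some constant $c$.

Also, the companion result of \cite{GMT} at infinity, in which the bound is $|x|^{2m-2}$ up to a logarithm, has no extension to general $L$ when $m\ge2$. Indeed $(x_1x_2)^{2m-2}$ is annihilated by $\sum_i\partial_i^{2m}$.

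Our proofs rest on the observation that the plane waves of John \cite{J}, weighted by $1/P$, give \emph{positive} test functions on which $L_0$ acts as $\Delta^m$ acts on radial functions. This replaces spherical averaging. Variable coefficients are handled by an $L^1$ estimate which uses only the sign of $Lu$. In the proof of \eqref{mean} we subtract a Taylor polynomial from a potential, an idea we take from \cite{FKM2,FM,GMT}.

The closest earlier work is \cite{GMT}. Its sequel \cite{T} treats $0\le-\Delta^mu\le f(u)$, and points out that the condition on $m$ and $n$ in \cite{GMT} means that the fundamental solution of $\Delta^m$ is bounded below. Theorems of B\^ocher type appear in \cite{BL,GS} for second order operators, in \cite{FKM1,FKM2,FM,SX} for $\Delta^m$, and, under additional assumptions on the solution, in \cite[Section 9]{Li} for the Paneitz equation. Laurent expansions for $P(D)u=0$, without a sign condition, are given in \cite{HP}. That $\Phi$ can change sign was discovered by Maz'ya and Nazarov \cite{MN} and Davies \cite{D}. Grunau, Romani, and Sweers \cite{GRS} proved that for every $m\ge2$ and $n\ge 2m+2$ this happens for some $P$.

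\section{Preliminary results}\label{sec2}

This section contains four lemmas. The first supplies test functions and the others are local estimates. The constants in these estimates do not depend on $u$. Throughout the paper $S$ is the unit sphere, and $\eta\in C_0^\infty(B_1(0))$ is a fixed function with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}(0)$.

By \cite[Chapter III]{J}, there is a constant $a=a(m,n)>0$ such that
\begin{equation}\label{john}
\Phi_y(x)=a\begin{cases}
(-1)^{\frac{n-1}2}\Delta^{\frac{n-1}2}\displaystyle\int_S\frac{|x\cdot\xi|^{2m-1}}{P_y(\xi)}\,d\xi&\text{if $n$ is odd}\\[3mm]
(-1)^{\frac n2+1}\Delta^{\frac n2}\displaystyle\int_S\frac{(x\cdot\xi)^{2m}\log|x\cdot\xi|}{P_y(\xi)}\,d\xi&\text{if $n$ is even}
\end{cases}
\end{equation}
satisfies $L_y\Phi_y=\delta$. A rotation of $\xi$ transfers the dependence on $x/|x|$ in these integrals to the smooth factor $1/P_y$. Hence all $x$-derivatives of $\Phi_y(x)$ are continuous in $(x,y)$ for $x\ne0$. Moreover $\Phi_y$ is even and
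\begin{equation}\label{structure}
\Phi_y(x)=\Psi_y(x)+p_y(x)\log|x|,
\end{equation}
where $\Psi_y$ is homogeneous of degree $2m-n$, and $p_y$ is a form of degree $2m-n$ which is zero if $n$ is odd or $n>2m$. We need three facts about signs (compare \cite{GRS}):
\begin{enumerate}[(a)]
\item if $n=2m$ then $(-1)^{m+1}p_y$ is a positive constant;
\item if $n=2m+1$ then $(-1)^m\Phi_y>0$;
\item if $n>2m$ then $(-1)^m\int_S\Phi_y>0$.
\end{enumerate}
For (a) and (b), apply $\Delta^m$ under the integral in \eqref{john}. This gives a positive multiple of $\int_S\log|x\cdot\xi|\,d\xi/P_y+{\rm const}$ and of $|x|^{-1}\int_{S\cap x^\perp}1/P_y$, respectively. For (c), averaging \eqref{john} over rotations replaces $1/P_y$ with its mean, and so gives a positive multiple of the fundamental solution of $\Delta^m$.

\begin{lem}\label{waves}
For $\lambda>0$ the function
\[
\varphi_\lambda(x)=\int_S\frac{|x\cdot\xi|^\lambda}{P(\xi)}\,d\xi
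\]
is positive, smooth, and homogeneous of degree $\lambda$ in $\R^n-\{0\}$. If $\lambda>2m-2$ then $L_0\varphi_\lambda>0$ there. Also, for each real noninteger $\lambda$ there is $z_\lambda\in C^\infty(\R^n-\{0\})$, homogeneous of degree $\lambda$, with $L_0z_\lambda=|x|^{\lambda-2m}$.
\end{lem}

\begin{proof}
Smoothness follows as for \eqref{john}. For $\xi\in S$ we have $L_0|x\cdot\xi|^\lambda=P(\xi)\Delta^m|x\cdot\xi|^\lambda$ in the sense of distributions. Since $\int_S|x\cdot\xi|^\lambda d\xi=c_\lambda|x|^\lambda$ with $c_\lambda>0$, it follows that for $x\ne0$
\[
L_0\varphi_\lambda=c_\lambda\Delta^m|x|^\lambda=c_\lambda|x|^{\lambda-2m}\prod_{j=1}^m(\lambda+2-2j)(\lambda+n-2j).
\]
This is positive if $\lambda>2m-2$. For $z_\lambda$ take a suitable multiple of $\Delta^k\varphi_{\lambda+2k}$, where $k\ge0$ and $\lambda+2k>0$.
\end{proof}

\begin{lem}\label{ball}
There is $\rho\in(0,1/2)$ with the following property. Suppose $B_{4s}(z)\subset B_\rho(0)-\{0\}$, and $u$ is $C^{2m}$ and satisfies $Lu\le0$ in $B_{2s}(z)$. Let $U=\int_{B_{2s}(z)}|u|$. Then
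\begin{equation}\label{ball1}
s^{2m}\int_{B_s(z)}|Lu|+s\int_{B_s(z)}|\nabla u|\le CU,
\end{equation}
and for $|y|<\rho$ and $\varphi\in C^1_0(B_s(z))$
\begin{equation}\label{ball2}
\left|\int\varphi\,(L-L_y)u\right|\le C(|z-y|+s)^\kappa s^{-2m}\big(\|\varphi\|_\infty+s\|\nabla\varphi\|_\infty\big)U.
\end{equation}
\end{lem}

\begin{proof}
We measure the derivatives of order $2m$ in the Besov space $B^0_{1,\infty}$. For $j\ge0$ let $E_j$ be the Fourier multiplier with symbol $\eta(2^{-j-1}\xi)$. Let $\Pi_0=E_0$ and $\Pi_j=E_j-E_{j-1}$ for $j\ge1$. For $g\in L^1(\R^n)$ and $w\in C_0^{2m}(\R^n)$ put
\[
\|g\|_*=\sup_{j\ge0}\|\Pi_jg\|_1,\qquad [w]=\sum_{|\alpha|=2m}\|D^\alpha w\|_*.
\]
We use the following standard inequalities, in which $0<\tau\le1$:
\begin{gather}
\left|\int g\right|\le\|g\|_*\le C\|g\|_1,\qquad \|bg\|_*\le C\|b\|_{C^{0,\kappa}}\|g\|_*,\label{besov1}\\
[w]\le C\big(\|L_zw\|_*+\|w\|_1\big),\qquad \|w\|_{W^{2m-1,1}}\le\tau[w]+C\tau^{1-2m}\|w\|_1.\label{besov2}
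\end{gather}
The first holds because $\int g=\int\Pi_0g$ and the $\Pi_j$ are uniformly bounded on $L^1$. For the second, write $g=\sum_k\Pi_kg$. If $|j-k|\ge4$ and $l=\max\{j,k\}$, then comparing spectra gives $\Pi_j(b\Pi_kg)=\Pi_j((b-E_{l-3}b)\Pi_kg)$. Since $\|b-E_{l-3}b\|_\infty\le C2^{-\kappa k}\|b\|_{C^{0,\kappa}}$, we can sum over $k$. The third holds because the multiplier $\xi^\alpha/P_z(\xi)$, cut off smoothly to a dyadic annulus, has a kernel whose $L^1$ norm does not depend on the scale. The fourth follows by summing the bounds $\|\Pi_jD^\beta w\|_1\le C\min\{2^{(2m-1)j}\|w\|_1,\,2^{-j}[w]\}$, which are valid for $|\beta|<2m$ and $j\ge1$.

Now substitute $z+sx$ for $x$ and multiply $L$ by $s^{2m}$. Then $u$ is defined in $B_2(0)$, and by \eqref{hyp} the operator becomes $L=L_z+\sum b_\alpha D^\alpha$, where
\[
\|b_\alpha\|_{C^{0,\kappa}}\le Cs^\kappa\quad\text{if }|\alpha|=2m,\qquad \|b_\alpha\|_\infty\le Cs^\kappa\quad\text{if }|\alpha|<2m.
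\]
Extend the $b_\alpha$ to $\R^n$ with the same bounds. Let $X(t)=\|u\|_{W^{2m-1,1}(B_t(0))}$. Given $1\le t_1<t_2\le7/4$, let $\chi\ge0$ be a standard cutoff function for $B_{t_1}(0)\subset B_{t_2}(0)$ and let $w=\chi u$. Then
\[
L_zw=\chi Lu-\sum_{|\alpha|=2m}b_\alpha D^\alpha w+g,\qquad \|g\|_1\le C(t_2-t_1)^{-2m}X(t_2).
\]
Since $\int L_zw=0$ and $\chi Lu\le0$, \eqref{besov1} gives $\|\chi Lu\|_1\le Cs^\kappa[w]+\|g\|_1$. Hence by \eqref{besov1} and \eqref{besov2},
\[
[w]\le Cs^\kappa[w]+C(t_2-t_1)^{-2m}X(t_2).
\]
If $\rho$ is small we conclude that
\begin{equation}\label{absorb}
[w]+\|\chi Lu\|_1\le C(t_2-t_1)^{-2m}X(t_2).
\end{equation}
Taking $\tau$ in \eqref{besov2} to be a small multiple of $(t_2-t_1)^{2m}$, we get
\[
X(t_1)\le\tfrac12X(t_2)+C(t_2-t_1)^{-4m^2}U.
\]
The usual iteration \cite[Chapter V, Lemma 3.1]{G} yields $X(3/2)\le CU$. Now \eqref{absorb} with $t_1=1$ and $t_2=3/2$ gives \eqref{ball1} and $[w]\le CU$. Since $w=u$ in $B_1(0)$, we obtain \eqref{ball2} by applying \eqref{besov1} with $b=(b_\alpha+a_\alpha(z)-a_\alpha(y))\varphi$ to the terms of order $2m$, and the bound for $X(1)$ to the other terms.
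\end{proof}

\begin{lem}\label{weighted}
Suppose either $y=0$ and $0<r<R<\rho/2$, or $r=0$ and $0<4R\le|y|<\rho/2$. Let $\Omega=\{r<|x-y|<2R\}$ and $d(x)=|x-y|-r$. Suppose $u\in C^{2m}(\overline\Omega)$ and $Lu\le0$. If $\varphi\in C^1(\Omega)\cap L^1(\Omega)$ vanishes for $|x-y|\ge R$ and $|\varphi|+d|\nabla\varphi|\le d^\lambda$, then
\[
\left|\int_\Omega\varphi\,(L-L_y)u\right|\le C\int_\Omega|x-y|^\kappa d^{\lambda-2m}|u|\,dx,
\]
where $C$ depends only on $L$ and $\lambda\in\R$.
\end{lem}

\begin{proof}
Take a Whitney cover of $\{r<|x-y|\le R\}$ by balls $B_{s_i}(z_i)$ centered in this set, with $s_i=d(z_i)/8$, whose doubles have bounded overlap. Take a subordinate partition of unity with gradients $O(1/s_i)$. In $B_{2s_i}(z_i)\subset\Omega$, the function $d$ is comparable to $s_i$, and $|x-y|$ is comparable to $|z_i-y|+s_i$. Apply \eqref{ball2} to each piece of $\varphi$ and add.
\end{proof}

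Let $K_y=\delta-L_y(\eta\Phi_y)$. Then $K_y\in C_0^\infty(B_1(0))$, and $K_y\to K_0$ uniformly as $y\to0$.

\begin{lem}\label{pointwise}
Assume \eqref{cond}. Suppose $|y|$ is small, $0<4R\le|y|$, and $u\in C^{2m}(\overline{B_{2R}(y)})$ satisfies $u\ge0$ and $Lu\le0$. Then
\begin{equation}\label{point1}
u(y)-\int K_y(x)u(y+Rx)\,dx\le CR^{2m-n}\int_{B_R(y)}|Lu|+CR^\kappa\sup_{B_{2R}(y)}u.
\end{equation}
If $n<2m$, the absolute value of the left side has the same bound. Furthermore, in all cases,
\begin{equation}\label{point2}
u(y)\le CR^{-n}\int_{B_R(y)}u.
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi(x)=R^{2m-n}(\eta\Phi_y)((x-y)/R)$. The left side of \eqref{point1} equals
\[
\int\varphi\,L_yu=-\int\varphi\,|Lu|-\int\varphi\,(L-L_y)u.
\]
By \eqref{cond} and \eqref{structure} we have $\varphi\ge-CR^{2m-n}$, and $|\varphi|\le CR^{2m-n}$ if $n<2m$, with $C$ independent of $y$. This bounds the first term. By \eqref{structure}, with $d=|x-y|$,
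\[
|\varphi|+d|\nabla\varphi|\le CR^{\kappa/2}d^{2m-n-\kappa/2}.
\]
So by Lemma \ref{weighted} the second term is at most $CR^\kappa\sup_{B_{2R}(y)}u$ in absolute value. This proves the assertions about \eqref{point1}.

Let $M$ be the maximum of $(R-|x-y|)^nu(x)$ over $\overline{B_R(y)}$. It is attained at some $z\in B_R(y)$. Put $s=(R-|z-y|)/4$. Then $u\le(2s)^{-n}M$ in $B_{2s}(z)\subset B_R(y)$. Using \eqref{point1} with center $z$ and radius $s$, and then \eqref{ball1}, we find
\[
M=(4s)^nu(z)\le C\int_{B_R(y)}u+Cs^\kappa M.
\]
For small $|y|$ the last term can be absorbed, and \eqref{point2} follows.
\end{proof}

\section{Integral estimates}\label{sec3}

Here we prove Theorem \ref{thm2}(i). Throughout the section $u$ is a nonnegative solution of \eqref{ineq}, and \eqref{cond} is not assumed. We show first that the singularity of $u$ has finite order, and then that its order is at most $\gamma(P)\le n-2$.

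\begin{lem}\label{finite}
For some $N$ the function $|x|^{N-2m}u$ is integrable near the origin.
\end{lem}

\begin{proof}
Let $r>0$ and $d=(|x|-r)_+$. Since $d\le|x|$, the chain rule gives, for $N>2m$,
\[
L_0d^N=\big[N(N-1)\cdots(N-2m+1)P(x/|x|)+O(N^{2m-1})\big]d^{N-2m}
\]
uniformly in $x$ and $r$. Fix $N$ so large that $L_0d^N\ge d^{N-2m}$. Let $R$ be small, $r<R/4$, and $\varphi=\eta(x/R)d^N$. By Lemma \ref{weighted},
\[
\int uL_0\varphi=\int\varphi Lu-\int\varphi\,(L-L_0)u\le CR^\kappa\int_{|x|<2R}d^{N-2m}u,
\]
where $C$ is independent of $r$ and $R$. Fix $R$ with $CR^\kappa\le1/2$. The parts of the first and last integrals over $R/2\le|x|\le2R$ are bounded independently of $r$. Hence so is $\int_{|x|<R/2}d^{N-2m}u$. Now let $r\to0$.
\end{proof}

\begin{lem}\label{homog}
The set $G(P)$ is closed and contained in $(-\infty,n-2]$. If $v\ge0$ is homogeneous of degree $2-n$ and $L_0v\le0$ in $\R^n-\{0\}$, then $L_0v=0$ there.
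\end{lem}

\begin{proof}
Suppose $v\ge0$ is homogeneous of degree $-\gamma$ and $L_0v\le0$. Then $v$ and $-L_0v$ are measures, and in polar coordinates
\[
v=r^{n-\gamma}\,\frac{dr}r\,d\nu(\theta),\qquad -L_0v=r^{n-\gamma-2m}\,\frac{dr}r\,d\mu(\theta),
\]
where $\nu$ and $\mu$ are finite nonnegative measures on $S$. Normalizing $\nu(S)=1$ and taking weak limits shows that $G(P)$ is closed.

Let $\varphi\in C^\infty(\R^n-\{0\})$ be homogeneous of degree $\lambda=\gamma+2m-n$, and let $H\in C_0^\infty(\R)$ have integral one. Testing with $\vp H(\vp\log|x|)\varphi(x)$ and letting $\vp\to0$ gives
\[
\int_SL_0\varphi\,d\nu+\int_S\varphi\,d\mu=0,
\]
because the terms in which $H$ is differentiated are $O(\vp)$. If $\gamma>n-2$, take $\varphi=\varphi_\lambda$. Then $\nu=0$ by Lemma \ref{waves}. If $\gamma=n-2$, take $\varphi=|x|^{2m-2}$. Then $\mu=0$.
\end{proof}

Fix a small $R$ and let $w=\eta(x/R)u$, extended by zero to $\R^n-\{0\}$. From now on constants may depend on $u$. Let $\chi_j(x)=\chi_0(2^jx)\ge0$, $j\in\mathbb Z$, be a smooth partition of unity in $\R^n-\{0\}$, with $\chi_j$ supported in $A_j=\{2^{-j-1}\le|x|\le2^{-j+1}\}$. For $\varphi\in C^1(\R^n-\{0\})$ put
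\[
N_j(\varphi)=\max_{A_j}\big(|\varphi|+|x||\nabla\varphi|\big).
\]
For large $j$, Lemma \ref{weighted} with $y=0$, $\lambda=2m$, and radii $2^{-j-2}$ and $2^{-j+1}$ gives
\begin{equation}\label{dyadic}
\left|\int\chi_j\varphi\,(L-L_0)u\right|\le C2^{(2m-\kappa)j}N_j(\varphi)\int_{2^{-j-2}<|x|<2^{-j+2}}w.
\end{equation}

The next proof averages the dilates of $w$, in the manner of Patterson's construction of conformal measures \cite{P}.

\begin{lem}\label{order}
If $s>\gamma(P)$ then $\int|x|^{s-n}w\,dx<\infty$.
\end{lem}

\begin{proof}
Let $\sigma$ be the infimum of those $s$ for which the integral is finite. By Lemma \ref{finite}, $\sigma<\infty$. We may assume $\sigma>-\infty$, and it is enough to show $\sigma\in G(P)$. For $k\ge1$ let
\[
W_k(t)=t^{\sigma-1/k}\min\{1,(t/\vp_k)^{2/k}\},\qquad v_k(x)=\frac1{M_k}\int_0^\infty w(tx)W_k(t)\,\frac{dt}t,
\]
where $M_k$ is determined by $\int_{1<|x|<2}v_k=1$. The number $M_k$ is comparable to $\int wW_k(|x|)|x|^{-n}dx$. By the definition of $\sigma$, it is finite for each $\vp_k>0$ and tends to infinity as $\vp_k\to0$. Choose $\vp_k$ so that $M_k\ge k$.

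For $\lambda\ge1$ the quotient $W_k(\lambda t)/W_k(t)$ lies between $\lambda^{\sigma-1/k}$ and $\lambda^{\sigma+1/k}$. Therefore
\[
\lambda^{\sigma-1/k}v_k(x)\le v_k(x/\lambda)\le\lambda^{\sigma+1/k}v_k(x).
\]
So the $v_k$ are bounded in $L^1_{\rm loc}(\R^n-\{0\})$, and a subsequence converges weakly to a nonzero measure $v\ge0$ which is homogeneous of degree $-\sigma$.

Let $0\le\zeta\in C_0^\infty(\R^n-\{0\})$. By \eqref{ineq} and \eqref{dyadic} there is a compact annulus $A\subset\R^n-\{0\}$ such that for all small $t$
\[
\int w(tx)L_0\zeta(x)\,dx\le Ct^\kappa\int_Aw(tx)\,dx.
\]
The left side vanishes for large $t$, and the $W_k$ are uniformly bounded on compact subsets of $(0,\infty)$. Splitting the integral which defines $v_k$ at a small number $\tau$, we obtain
\[
\int v_kL_0\zeta\le C\tau^\kappa\int_Av_k+\frac{C(\tau)}{M_k}.
\]
Letting $k\to\infty$ and then $\tau\to0$ shows $L_0v\le0$. Hence $\sigma\in G(P)$.
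\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
In $\R^n-\{0\}$ write
\[
g:=L_0w=-f+e,\quad\text{where}\quad f=-\eta(x/R)Lu\ge0.
\]
Near the origin $e=-(L-L_0)u$. By Lemmas \ref{homog} and \ref{order}, the integral of $w$ in \eqref{dyadic} is $O(2^{-(2-\kappa/2)j})$. Thus
\begin{equation}\label{error}
\left|\int\chi_j\varphi e\right|\le C2^{-\kappa j/2}\,2^{(2m-2)j}N_j(\varphi)\quad\text{for}\quad j\ge0.
\end{equation}
The same lemmas show that $|x|^{\lambda-2m}w$ is integrable for $\lambda>2m-2$. Suppose $\varphi\in C^\infty(\R^n-\{0\})$ and, for some such $\lambda$, $D^\beta\varphi=O(|x|^{\lambda-|\beta|})$ as $x\to0$ whenever $|\beta|\le2m$. Integrating by parts against $\varphi\sum_{j=0}^J\chi_j$ and letting $J\to\infty$, we get
\begin{equation}\label{parts}
\int wL_0\varphi=\sum_{j\ge0}\int\chi_j\varphi g=:\langle g,\varphi\rangle.
\end{equation}

Take $\varphi=\varphi_\lambda$ with $2m-2<\lambda<2m-1$. The left side of \eqref{parts} is then nonnegative by Lemma \ref{waves}. Uniformly in $\lambda$ we have $\varphi_\lambda\ge c|x|^\lambda$ with $c>0$, and $N_j(\varphi_\lambda)\le C2^{-(2m-2)j}$ for $j\ge0$. So \eqref{error} gives $\int|x|^\lambda f\le C$. Letting $\lambda\to2m-2$ proves
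\begin{equation}\label{moment}
\int|x|^{2m-2}f\,dx<\infty.
\end{equation}
By \eqref{error} and \eqref{moment} there are numbers $\mu_j$, independent of $\varphi$, such that
\begin{equation}\label{domin}
\left|\int\chi_j\varphi g\right|\le\mu_j2^{(2m-2)j}N_j(\varphi)\quad\text{and}\quad\sum_{j\ge0}\mu_j<\infty.
\end{equation}
In particular, the series $\langle g,\varphi\rangle$ converges when $\varphi$ is a form of degree $2m-2$.

Now let $\zeta\in C_0^\infty(\R^n-\{0\})$ and $Z=\Phi*\zeta$, and let $T$ be the Taylor polynomial of $Z$ at $0$ of degree $2m-2$. The function
\[
\varphi^r(x)=\frac{r^{2m-n}}{\Gamma(r)}(Z-T)(x/r),\qquad 0<r<1,
\]
is admissible in \eqref{parts} with $\lambda=2m-1$. Since $L_0(Z-T)=\zeta$,
\begin{equation}\label{dual}
\int\frac{w(rx)}{\Gamma(r)}\,\zeta(x)\,dx=\langle g,\varphi^r\rangle.
\end{equation}

\noindent{\bf Case I.} Suppose $n\ge3$. Then $r^{2m-n}/\Gamma(r)=r^{2m-2}$, and by \eqref{structure}, $|Z|+|x||\nabla Z|=o(|x|^{2m-2})$ at infinity. Hence
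\begin{equation}\label{uniform}
|\varphi^r|+|x||\nabla\varphi^r|\le C|x|^{2m-2}\quad\text{for}\quad|x|\le2
\end{equation}
uniformly in $r$, and $\varphi^r\to-\sum_{|\alpha|=2m-2}D^\alpha Z(0)x^\alpha/\alpha!$ in $C^1_{\rm loc}(\R^n-\{0\})$ as $r\to0$. Here $D^\alpha Z(0)=\int\zeta D^\alpha\Phi$, because $D^\alpha\Phi$ is even. By \eqref{domin} and dominated convergence, \eqref{dual} tends to $\int v\zeta$, where
\[
v=-\sum_{|\alpha|=2m-2}\frac{\langle g,x^\alpha\rangle}{\alpha!}D^\alpha\Phi.
\]

\noindent{\bf Case II.} Suppose $n=2$. By \eqref{structure}, the function $Z-(\int\zeta)p_0\log|x|$ is $O(|x|^{2m-2})$ at infinity, and its gradient is $O(|x|^{2m-3})$. So \eqref{uniform} holds again, and $\varphi^r\to(\int\zeta)p_0$ in $C^1_{\rm loc}(\R^2-\{0\})$. Thus \eqref{dual} tends to $\int v\zeta$, where $v$ is the constant $\langle g,p_0\rangle$.
\medskip

In both cases the nonnegative functions $u(r\,\cdot\,)/\Gamma(r)$ converge to $v$ as distributions in $\R^n-\{0\}$. Hence $v\ge0$ and these functions are bounded in $L^1_{\rm loc}$. By \eqref{ball1} they are bounded in $W^{1,1}_{\rm loc}$, so Rellich's theorem gives \eqref{mean}.
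\end{proof}

\section{Proofs of Theorems \ref{thm2}(ii), \ref{thm3}, and \ref{thm4}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Write $y=r\theta$ with $\theta\in S$, and take $R=r/4$ in Lemma \ref{pointwise}. From \eqref{point2} and \eqref{mean} we get \eqref{bound}. By \eqref{bound} and \eqref{moment}, the right side of \eqref{point1} is $o(\Gamma(r))$. By \eqref{mean}, uniformly in $\theta$,
\[
\frac1{\Gamma(r)}\int K_y(x)u(y+Rx)\,dx=\int K_0(x)v(\theta+x/4)\,dx+o(1)=v(\theta)+o(1).
\]
The last equality holds because $L_0v=0$ in $\R^n-\{0\}$. So the upper limit in \eqref{limsup} is at most zero, and by \eqref{mean} it is not negative. If $n<2m$, the two-sided form of \eqref{point1} shows that it is a limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) The inequality is in Lemma \ref{homog}, and the rest is trivial if $n=2$. Let $n\ge3$. A nonzero profile shows that $n-2\in G(P)$. Conversely, suppose $\gamma(P)=n-2$. By Lemma \ref{homog} there is a nonzero $v\ge0$, homogeneous of degree $2-n$, with $L_0v=0$ in $\R^n-\{0\}$. It is smooth by ellipticity. Theorem \ref{thm2}(i), applied to $L_0$ and $v$, shows that it is a profile.

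(ii) Estimate \eqref{gammabound} follows from Lemma \ref{order} and \eqref{point2}.

Now let $L=L_0$. By Lemma \ref{homog} there is a nonzero measure $v\ge0$, homogeneous of degree $-\gamma(P)$, with $L_0v\le0$. We must replace it with a smooth solution. Applying \eqref{point2} to mollifications of $v$ shows that $v\in L^\infty_{\rm loc}(\R^n-\{0\})$. For $j\ge0$ let $v_j$ be a mollification of $v$, with so small a radius that $v_j\ge0$ and $L_0v_j\le0$ near $A_j$. Put $\tilde u=\sum_{j\ge0}\chi_jv_j$. In $B_1(0)-\{0\}$ we have $\sum_{j\ge0}\chi_j=1$, and so
\[
L_0\tilde u\le e:=\sum_{j\ge0}[L_0,\chi_j]v_j=\sum_{j\ge0}e_j,\quad\text{where}\quad e_j=[L_0,\chi_j](v_j-v).
\]
The first sum shows that $e$ is smooth there. We can write
\[
e_j=\sum_{|\beta|<2m}D^\beta\big(c_{j\beta}(v_j-v)\big)
\]
with smooth $c_{j\beta}$ supported in $A_j$. For $|\beta|<2m$ and $1<q<n/(n-1)$ we have $D^\beta\Phi\in L^q_{\rm loc}(\R^n)$. Also $v_j\to v$ in $L^{q/(q-1)}(A_j)$ as the radius tends to zero. So we can choose the radii in such a way that
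\[
\sup_{B_1(0)}|\Phi*e_j|\le2^{-j-1}\quad\text{and}\quad\int\chi_jv_j\ge\frac12\int\chi_jv=c\,2^{-(n-\gamma(P))j},
\]
where $c>0$. The function $h=\sum_j\Phi*e_j$ satisfies $|h|\le1$ and $L_0h=e$ in $B_1(0)-\{0\}$, so it is smooth there. Hence $u=\tilde u+1-h$ is a smooth nonnegative solution. Since $u\ge\chi_jv_j$, it is not $o(|x|^{-\gamma(P)})$.

(iii) If $n\ge3$ let $V=v$. If $n=2$ then \eqref{john} gives $\Delta^{m-1}\Phi=c\log|x|+O(1)$ with $c>0$, and we let $V=-(v/c)\Delta^{m-1}\Phi$. In both cases $L_0V=0$ for $x\ne0$. By Lemma \ref{waves} and \eqref{hyp}, the function $u=V-z_{2-n+\kappa/2}$ satisfies
\[
Lu=-|x|^{2-n-2m+\kappa/2}+O\Big(|x|^{2-n-2m+\kappa}\log\frac5{|x|}\Big)<0
\]
near the origin. It has the required asymptotic behavior, and so it is positive there.
\end{proof}

The second part of Theorem \ref{thm4} depends on the following lemma. Given a function $F$, a positive definite quadratic form $q$, and a point $a$, put
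\[
H_q(a)=\int F(\xi)e^{-q(\xi-a)}\,d\xi.
\]
The Fourier transform of $e^{-q}$ is positive. So if $F$ is the Fourier transform of a nonnegative tempered function, then
\begin{equation}\label{gauss}
|H_q(a)|\le H_q(0)\quad\text{for all $q$ and $a$.}
\end{equation}

\begin{lem}\label{example}
For each $m\ge2$ there is a positive form $P$ of degree $2m$ in $\R^4$ such that $F=Q/P$ violates \eqref{gauss} for every nonzero real form $Q$ of degree $2m-2$.
\end{lem}

\begin{proof}
{\bf Step 1.} We construct a nonnegative form whose zeros on $S$ make up finitely many curves. Let $k=\lceil m/2\rceil$. Let $h$ be the polynomial of degree at most $2k-1$ which has the same value and derivative as $\sqrt t$ at $t=1,\dots,k$. The derivatives of $\sqrt t$ of orders $2k-1$ and $2k$ are positive and negative, respectively. By the Hermite interpolation formulas, the coefficient of $t^{2k-1}$ in $h$ is therefore positive, and $h(t)>\sqrt t$ for all $t\ge0$ other than $1,\dots,k$. Let $p=h$ if $m$ is odd, and $p=h+\prod_{l=1}^k(t-l)^2$ if $m$ is even. Then $p$ has degree $m$ and a positive leading coefficient.

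Identify $\xi\in\R^4$ with $(\zeta_1,\zeta_2)\in\mathbb C^2$, and define
\[
P_*(\xi)=|\zeta_1|^{2m}p\big(|\zeta_2|^2/|\zeta_1|^2\big)-\operatorname{Re}\big(\zeta_1^{2m-1}\overline{\zeta_2}\big).
\]
This is a nonnegative form of degree $2m$. It is invariant under the rotations
\begin{equation}\label{rot}
(\zeta_1,\zeta_2)\mapsto(e^{it}\zeta_1,e^{i(2m-1)t}\zeta_2),
\end{equation}
and its zeros on $S$ are the $k$ orbits
\[
\theta_l(t)=(1+l)^{-1/2}\big(e^{it},\sqrt l\,e^{i(2m-1)t}\big),\qquad l=1,\dots,k.
\]
We claim that $P=P_*+\vp|\xi|^{2m}$ has the required property when $\vp>0$ is small. Suppose instead that, along a sequence $\vp\to0$, there are forms $Q_\vp\ne0$ of degree $2m-2$ such that $F_\vp=Q_\vp/(P_*+\vp|\xi|^{2m})$ satisfies \eqref{gauss}.

{\bf Step 2.} We show that $Q_\vp$ may be assumed invariant and nonnegative. For $q=|\xi|^2$ we have $H_q(0)>0$, since otherwise $H_q\equiv0$ and $F_\vp=0$. Hence the average of $F_\vp$ over the rotations \eqref{rot} is nonzero, and it still satisfies \eqref{gauss}. So we may assume that $Q_\vp$ is invariant. An invariant monomial in $\zeta_1,\overline{\zeta_1},\zeta_2,\overline{\zeta_2}$ of degree less than $2m$ is a product of powers of $|\zeta_1|^2$ and $|\zeta_2|^2$. Thus
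\begin{equation}\label{Qform}
Q_\vp=|\zeta_1|^{2m-2}g_\vp\big(|\zeta_2|^2/|\zeta_1|^2\big),
\end{equation}
where $g_\vp$ is a polynomial of degree at most $m-1$.

Suppose $Q_\vp(\xi_0)<0$. By \eqref{Qform}, $Q_\vp<0$ on $E-\{0\}$, where $E$ is the real two-dimensional plane $\mathbb C\xi_0$. Write $\xi=\xi_E+\xi_\perp$ with $\xi_E\in E$ and $\xi_\perp\perp E$. Then $F_\vp\le-c|\xi|^{-2}$ in a cone $|\xi_\perp|\le\tau|\xi_E|$, where $c,\tau>0$. Take $q=|\xi_E|^2+\lambda|\xi_\perp|^2$ with $\lambda$ large. The cone contributes at most $-c'\lambda^{-1}\log\lambda$ to $H_q(0)$, where $c'>0$, and its complement contributes $O(\lambda^{-1})$. So $H_q(0)<0$, contrary to \eqref{gauss}. Therefore $Q_\vp\ge0$.

{\bf Step 3.} We pass to the limit. After normalizing and taking a subsequence, $g_\vp\to g$, where $g\ne0$, $g\ge0$ on $[0,\infty)$, and $\deg g\le m-1<2k$. Positive zeros of $g$ are multiple zeros, so $g(l)>0$ for some $l\in\{1,\dots,k\}$. The curve $\theta_l$ has codimension two in $S$, and $P_*$ is at most a constant times the squared distance to it. By Fatou's lemma, $\int_SF_\vp\to\infty$. Away from the zeros of $P_*$ the $F_\vp$ stay bounded on $S$.

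Hence a subsequence of the probability measures $F_\vp\,d\theta/\int_SF_\vp$ converges weakly to an invariant probability measure $\nu$ carried by the $k$ curves. On each curve $\nu$ is a constant multiple of $dt$. In the limit, \eqref{gauss} holds with
\[
H_q(a)=\int_S\int_0^\infty e^{-q(r\theta-a)}\,r\,dr\,d\nu(\theta).
\]

{\bf Step 4.} We show that this is impossible. Consider only the curves which have positive $\nu$-measure. Choose a unit vector $x$ orthogonal to $\theta_l(0)$ and $\theta_l'(0)$ for one of them. Since $2m-1>1$, none of the trigonometric polynomials $x\cdot\theta_l(t)$ vanishes identically. Let $J\ge2$ be the highest order of their zeros, and let it be attained at $\theta^*=\theta_{l^*}(t^*)$. Take $q=|\xi|^2+\lambda^2(x\cdot\xi)^2$ with $\lambda\ge1$. Then
\[
H_q(0)=\frac12\int_S\frac{d\nu(\theta)}{1+\lambda^2(x\cdot\theta)^2}\le C\lambda^{-1/J}.
\]
Let $A\ge2$ and $\lambda\ge A^J$. If $|r-A|\le1$ and $|t-t^*|\le(\lambda A)^{-1/J}$, then $q(r\theta_{l^*}(t)-A\theta^*)\le C$. Hence
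\[
H_q(A\theta^*)\ge cA(\lambda A)^{-1/J}=cA^{1-1/J}\lambda^{-1/J}.
\]
The constants $c>0$ and $C$ are independent of $A$ and $\lambda$. For large $A$ this contradicts \eqref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
If $n=2$, the constant $1$ is a positive profile. If $n=3$, then by \eqref{john} the function $-\Delta^{m-1}\Phi$ is a positive multiple of $|x|^{-1}\int_{S\cap x^\perp}1/P$. Suppose $n\ge3$ and $P=qQ$, where $q$ is a real quadratic form. By \eqref{ell} we may assume that $q$ is positive definite. Then $Q(D)\Phi$ is the fundamental solution of $q(D)$ which vanishes at infinity, so $-Q(D)\Phi>0$. With Theorem \ref{thm3}(iii) this proves the first assertion.

Now let $m\ge2$ and $n\ge4$. Write $\xi=(\xi',\xi'')\in\R^4\times\R^{n-4}$, and let $P(\xi)=\tilde P(\xi')+|\xi''|^{2m}$, where $\tilde P$ is the form in Lemma \ref{example}. Suppose $v=Q(D)\Phi$ is a nonzero profile. Since $L_0v=Q(D)\delta$, the Fourier transform of $v$ agrees with $F=-Q/P$ away from the origin. Both are homogeneous of degree $-2>-n$, so they are equal. Thus $F$ satisfies \eqref{gauss}. If $n=4$ this contradicts Lemma \ref{example}.

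If $n>4$, apply \eqref{gauss} with $q=q'(\xi')+\lambda|\xi''|^2$ and $a=(a',0)$, multiply by $(\lambda/\pi)^{(n-4)/2}$, and let $\lambda\to\infty$. Since $|F|\le C|\xi'|^{-2}$, dominated convergence shows that $F(\cdot,0)$ satisfies \eqref{gauss} in $\R^4$. The choice $q'=|\xi'|^2$ and $a'=0$ gives, with $c>0$,
\[
\int_{\R^4}F(\xi',0)e^{-|\xi'|^2}d\xi'=c\lim_{\lambda\to\infty}\int_{\R^n}v(x)e^{-|x'|^2/4-|x''|^2/(4\lambda)}dx>0.
\]
So $F(\cdot,0)\ne0$, and again Lemma \ref{example} is contradicted. Hence there is no nonzero profile, and $\gamma(P)<n-2$ by Theorem \ref{thm3}(i).
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Corollary \ref{cor1}}\label{sec5}

Theorem \ref{thm2}(ii) shows that \eqref{cond} implies \eqref{bound}. The proposition below gives the remaining half of Theorem \ref{thm1}. As in \cite{GMT}, we place tall spikes along a sequence tending to the origin. The spikes used there are potentials of concentrated masses, which have large negative parts when $\Phi_y$ changes sign. In that case we spread the mass over all scales.

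\begin{pro}\label{pro1}
Suppose \eqref{cond} fails, and let $\psi\colon(0,1)\to(0,\infty)$ be continuous. Then \eqref{ineq} has a $C^\infty$ positive solution which is not $O(\psi(|x|))$ as $x\to0$.
\end{pro}

\begin{proof}
Let $Y$ be the set of $y$ for which $\Phi_y$ is not bounded below in $B_1(0)-\{0\}$. By \eqref{structure} and fact (a) of Section \ref{sec2}, we have $n\ge2m$ and $Y$ is open. Hence $Y$ contains nonzero points arbitrarily near the origin. Fix such a point $y$.

We first find $\lambda\in[-1/2,1/2]$ and $w\in C^\infty(\R^n-\{0\})$ such that $w(x)\to\infty$ as $x\to0$ and, for some $c>0$,
\begin{equation}\label{spike}
\begin{gathered}
L_yw\le-c|x|^{\lambda-2m}\quad\text{in }\mathcal D'(\R^n),\\
|D^\beta w|\le C|x|^{\lambda-3\kappa/4-|\beta|}\quad\text{for}\quad 0<|x|<1,\quad|\beta|\le2m.
\end{gathered}
\end{equation}

\noindent{\bf Case I.} Suppose $n=2m$. Then $\Phi_y=p_y\log|x|+O(1)$ with $p_y>0$. Take $\lambda=\kappa/2$ and $w=-\Phi_y-z$, where $z$ is the function $z_\lambda$ of Lemma \ref{waves} for the operator $L_y$. Since $\lambda$ is not an integer, $L_yz=|x|^{\lambda-2m}$ holds across the origin by homogeneity. So $L_yw=-\delta-|x|^{\lambda-2m}$, and \eqref{spike} holds.
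\medskip

\noindent{\bf Case II.} Suppose $n>2m$. Then $\Phi_y$ is negative somewhere on $S$, so there is a smooth positive function $F$ on $S$ with $\int_S\Phi_yF<0$. For $0<\gamma\le1/2$ put
\[
f(x)=|x|^{-2m-\gamma}F(x/|x|),\qquad w(x)=-\int_{\R^n}\Phi_y(x-z)f(z)\,dz.
\]
The integral converges for $x\ne0$. The function $w$ is homogeneous of degree $-\gamma$ and satisfies $L_yw=-f$, so it is smooth for $x\ne0$. Let $|x|=1$. The part of the integral over $|z|\le2$ is bounded uniformly in $\gamma$. For $|z|>2$ we have $\Phi_y(x-z)=\Phi_y(z)+O(|z|^{2m-n-1})$. Hence, uniformly on $S$,
\[
w(x)=-\frac{2^{-\gamma}}\gamma\int_S\Phi_yF+O(1)\quad\text{as}\quad\gamma\to0^+.
\]
Fix $\gamma$ so small that $w>0$. Then $w$ has the required properties with $\lambda=-\gamma$.
\medskip

Let $w_\vp$ be the standard mollification of $w(\cdot-y)$ with radius $\vp$, and let $d=|x-y|+\vp$. By \eqref{spike}, for $d<1$,
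\[
L_yw_\vp\le-c\,d^{\lambda-2m}\quad\text{and}\quad|D^\beta w_\vp|\le Cd^{\lambda-3\kappa/4-|\beta|}.
\]
The lower order coefficients of $L$ are bounded near $y$. So for small $d$, \eqref{hyp} gives
\[
Lw_\vp\le-c\,d^{\lambda-2m}+Cd^{\lambda-2m+\kappa/4}.
\]
Thus there is $s\in(0,|y|/4)$ such that $w_\vp\ge0$ and $Lw_\vp\le0$ in $B_s(y)$ whenever $\vp<s$. In $s/2\le|x-y|\le s$ the $w_\vp$ are bounded in $C^{2m}$. Hence
\[
L\big[\eta((x-y)/s)\,w_\vp\big]\le C_y
\]
with $C_y>0$ independent of $\vp$, while $w_\vp(y)\to\infty$ as $\vp\to0$. Dividing by $C_y$ and taking $\vp$ small, we obtain a function $U_y$ with
\[
0\le U_y\in C_0^\infty(B_{|y|/4}(y)),\qquad LU_y\le1,\qquad U_y(y)\ge\psi(|y|)/|y|.
\]

Finally let $V=1-z_{\kappa/2}$. By Lemma \ref{waves} and \eqref{hyp},
\[
LV=-|x|^{\kappa/2-2m}+O(|x|^{\kappa-2m}).
\]
So $V>0$ and $LV\le-1$ in some punctured ball $B_R(0)-\{0\}$. Choose $y_j\in Y$ with $0<4|y_{j+1}|<|y_j|<R/2$. The functions $U_{y_j}$ have disjoint supports. Therefore $u=V+\sum_jU_{y_j}$ is a $C^\infty$ positive solution of \eqref{ineq} in $B_R(0)-\{0\}$, and $u(y_j)/\psi(|y_j|)\to\infty$.
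\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We check \eqref{cond} using facts (a)--(c) of Section \ref{sec2}. If $n<2m$ then $\Phi_y$ is bounded near the origin by \eqref{structure}. The rest of (i) follows from (a) and (b), and (ii) follows from (a) and (c). In (iii), if $\Phi>0$ then $\Phi_y>0$ for small $y$ by continuity and homogeneity. If $\Phi$ takes a negative value then it is not bounded below. The first possibility occurs for $P=|\xi|^{2m}$, and the second occurs by the theorem of \cite{GRS} quoted in the introduction.
\end{proof}

\end{document}
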